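\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbb{C}}}
\newcommand{\bR}{{\mathbb{R}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\T}{{\mathcal{T}}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jx}{\langle x\rangle}

\begin{document}

\title{Quadrature tomography of finite rank states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratures are the operators $Q\cos\theta+P\sin\theta$ on $L^2(\bR)$. Their distributions, for $\theta$ in a set $\Theta$, determine every quantum state exactly when $\Theta$ is dense modulo $\pi$ (Kiukas and Schultz, 2013). It is shown here that density is already needed to tell pure states from states of rank two. This settles the determination problem for all rank bounds other than pure against pure. Uniqueness is restored by moment conditions, and these are found exactly. A proper arc of angles determines the states of rank at most $k$ with a finite energy moment of order $s$, among states of rank at most $k$, if and only if $s\geq k-1$. It determines them among all states if and only if $s\geq k-\frac12$. For $s\geq k$ any set of angles with uncountable closure suffices.
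\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ and $P$ be the position and momentum operators on $L^2(\bR)$,
\[
Qf(x)=xf(x),\quad Pf(x)=-if'(x),
\]
and let $Q_\theta=Q\cos\theta+P\sin\theta$ be the \emph{quadrature} with angle $\theta$. A \emph{state}, that is, a positive operator of trace one, gives each $Q_\theta$ a probability distribution. Homodyne tomography rests on the fact that these distributions determine the state \cite{vog-ris}. A set $\Theta$ of angles suffices for all states precisely when it is dense modulo $\pi$. See Kiukas and Schultz \cite{kiu-sch}.

Jaming \cite{jam} asked which sets suffice when both of the states being compared are pure, that is, of rank one. Fang and Hou \cite{fan-hou} have recently shown that no finite set does, extending results in \cite{chst-2} and \cite{and-jam}. See also \cite{lopt}. An arc of angles amounts to observing a free particle during an interval of time, and Pineau, Ramos and Taylor \cite{prt} have obtained uniqueness theorems for a single wave function from Schr\"odinger data of this kind.

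Between pure states and general states lie the states of bounded rank. Carmeli, Heinosaari, Schultz and Toigo \cite{chst-1} formulated the problem of deciding which measurements distinguish each state of rank at most $k$ from every other state of rank at most $l$. The case $k=1$, $l=\infty$ asks whether a pure state can be identified without assuming in advance that it is pure \cite{chen}. For quadratures we know of no earlier solution when $k$ is finite and $l\geq2$.

We solve this problem in Theorem \ref{t:dense}: whenever $l\geq 2$, only the dense sets of angles suffice. The obstruction is explicit. If $w''+x^2w=0$, with $w(0)=1$ and $w'(0)=i$, then the pure state given by $|w|^2$ and the equal mixture of the pure states given by $w^2$ and $\overline w^2$ have the same distributions on an arc of angles. A change of variables makes the complement of this arc as short as we please.

The function $|w|^2$ decays slowly, and in Section \ref{s:moments} we find exactly how much decay restores uniqueness. Write $N=Q^2+P^2$ and consider the states $\rho$ of rank at most $k$ with $\tr(\rho N^s)<\infty$. Theorem \ref{t:threshold} shows that a proper closed arc determines these among states of rank at most $k$ if and only if $s\geq k-1$, and among all states if and only if $s\geq k-\frac12$. In particular any arc, however short, identifies a pure state of finite energy among all states. We claim no novelty for the comparison of two pure states, which is the case $k=1$ of the first assertion. In Section \ref{s:thin} the arc is replaced, for $s\geq k$, by any set with uncountable closure.

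Our method is related to the study of the parabolic algebra $\A_p$ by Kastis and Power \cite{kas-pow}, which continues that of Katavolos and Power \cite{kat-pow}. There an operator is placed in a cone of the time-frequency plane by a Paley--Wiener condition on the diagonals $x\mapsto K(x,x-y)$ of its kernel, and different cones are shown to be unitarily equivalent. We apply this equivalence to double cones. The algebra $\A_p$ has no nonzero finite rank operators, but it turns out that $\A_p+\A_p^*$ has some of rank three. In the last section we use an argument resembling one of \cite{kat-pow}, \cite{kas-pow}, namely that an inner function cannot be divisible by too many translates of a singular inner function.

\section{Quadratures and cones}\label{s:prelim}

We first fix notation and collect some standard facts, for which see \cite{fol} and \cite{chst-2}. Inner products are linear in the first variable, $\jx=(1+x^2)^{1/2}$, and $f\otimes g$ is the operator with kernel $f(x)\overline{g(x')}$.

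The fractional Fourier transform $F_\theta=e^{-i\theta(N-1)/2}$ satisfies $F_\theta^*QF_\theta=Q_\theta$. It is related to the free evolution $U_t=e^{-itP^2/2}$ by
\begin{equation}\label{e:lens}
F_\theta f(x)=\gamma_\theta(x)\,(U_{\tan\theta}f)(x/\cos\theta),\qquad |\theta|<\pi/2,
\end{equation}
where $\gamma_\theta$ is independent of $f$ and $|\gamma_\theta|=(\cos\theta)^{-1/2}$.

For $s\geq0$ let $\Sigma^s$ be the domain of $N^{s/2}$. It consists of the functions $f$ in the $L^2$ Sobolev space of order $s$ for which $\jx^sf\in L^2(\bR)$. It is preserved by the $F_\theta$, by dilations, and by multiplication by $e^{iax^2}$ for real $a$. A finite rank state $\rho$ satisfies $\tr(\rho N^s)<\infty$ if and only if its range lies in $\Sigma^s$.

Let $T=\sum f_i\otimes g_i$, with $\sum\|f_i\|\|g_i\|<\infty$, be a trace class operator, and put
\[
d_\theta T=\sum_i F_\theta f_i\,\overline{F_\theta g_i}\in L^1(\bR).
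\]
The integral of $d_\theta T$ is $\tr T$, and for a state $d_\theta T$ is the probability density of $Q_\theta$. We say that $T$ is \emph{invisible} at $\theta$ if $d_\theta T=0$, and that two states \emph{agree on} $\Theta$ if their difference is invisible at each $\theta\in\Theta$. Since $Q_{\theta+\pi}=-Q_\theta$, angles are taken modulo $\pi$.

Let $M_\xi f(x)=e^{i\xi x}f(x)$ and $D_yf(x)=f(x-y)$, and define
\begin{equation}\label{e:chi}
\chi_T(\xi,y)=\tr\big(T(M_\xi D_y)^*\big)=\sum_i\int_\bR e^{-i\xi x}f_i(x)\overline{g_i(x-y)}\,dx.
\end{equation}
This function is bounded and continuous. If $K$ is the kernel of $T$ then, for almost every $y$, $\chi_T(\cdot,y)$ is the Fourier transform of the \emph{diagonal}
\[
K_y(x)=K(x,x-y),
\]
and so $\chi_T$ determines $T$. The unitary $e^{iuQ_\theta}$ is a scalar multiple of $M_{u\cos\theta}D_{-u\sin\theta}$. Hence $T$ is invisible at $\theta$ if and only if $\chi_T$ vanishes on the line $\bR(\cos\theta,-\sin\theta)$. In particular the set of angles at which $T$ is invisible is closed, and if it is dense then $T=0$.

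\subsection{Conical operators}
Call a trace class operator $T$ \emph{conical}, with constant $c>0$, if
\[
\chi_T(\xi,y)=0\quad\text{whenever } |\xi|>c|y|.
\]
Equivalently, $T$ is invisible for $|\tan\theta|\leq 1/c$. Since
\begin{equation}\label{e:rotate}
d_\theta(F_\alpha^*TF_\alpha)=d_{\theta-\alpha}T,
\end{equation}
an operator which is invisible on an open arc becomes conical after a rotation. The next lemma is the form in which we need the equivalence of cones in \cite[Theorem 2.3]{kas-pow}.

\begin{lemma}\label{l:move}
Let $T$ be conical and let $\Theta$ be a set of angles which is not dense. Then there is a unitary $Z$, preserving every $\Sigma^s$, such that $ZTZ^*$ is invisible on $\Theta$.
\end{lemma}

\begin{proof}
For $a>0$ let $Vf(x)=a^{1/2}f(ax)$. By \eqref{e:chi} we have $\chi_{VTV^*}(\xi,y)=\chi_T(\xi/a,ay)$, so $VTV^*$ is conical with constant $a^2c$. For small $a$ it is therefore invisible outside an arbitrarily short arc about $\pi/2$. By \eqref{e:rotate} this arc can be rotated into the complement of $\Theta$.
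\end{proof}

\section{States of bounded rank}\label{s:rank}

Let $1\leq k\leq l\leq\infty$. Following \cite{chst-1}, we call $\Theta$ \emph{$(k,l)$-complete} if a state of rank at most $k$ and a state of rank at most $l$ are equal whenever they agree on $\Theta$.

\begin{thm}\label{t:dense}
Let $1\leq k\leq l\leq \infty$ with $l\geq2$. A set of angles is $(k,l)$-complete if and only if it is dense.
\end{thm}

The proof uses two properties of Weber's equation
\begin{equation}\label{e:weber}
w''+z^2w=0.
\end{equation}
All of its solutions decay on the real line, and the diagonals of its Cauchy kernel have exponential type. The first property is classical and we include a short proof. The second is an analogue of the fact that the propagator of the wave equation vanishes outside a double cone.

\begin{lemma}\label{l:decay}
Every solution of \eqref{e:weber} satisfies $w^{(a)}(x)=O(\jx^{a-1/2})$ on $\bR$, for $a=0,1,2,\dots$.
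\end{lemma}

\begin{proof}
For $x\geq1$ let
\[
E_0=x|w|^2+x^{-1}|w'|^2,\qquad E=E_0+x^{-2}\operatorname{Re}(\overline ww').
\]
Since $2|ww'|\leq E_0$ we have $E\geq E_0/2$. The equation gives $E'=-2x^{-3}\operatorname{Re}(\overline ww')$, and so $|E'|\leq2x^{-3}E$. Thus $E$ and $E_0$ are bounded on $[1,\infty)$. The same holds for the solution $w(-x)$, which proves the cases $a=0,1$. The others follow by induction from $w^{(a+2)}=-(x^2w)^{(a)}$.
\end{proof}

Now let $w$ be the entire solution with $w(0)=1$ and $w'(0)=i$. Then $w^*(z)=\overline{w(\overline z)}$ is also a solution, and
\begin{equation}\label{e:wronskian}
w'w^*-(w^*)'w=2i.
\end{equation}
For $n\geq2$ define
\[
e_j=w^{n-j}\,\overline w^{\,j}\quad(0\leq j\leq n),\qquad
T_n=\sum_{j=0}^n(-1)^j\binom nj\,e_j\otimes e_j.
\]

\begin{prop}\label{p:example}
The functions $e_0,\dots,e_n$ are linearly independent and belong to $\Sigma^s$ for $0\leq s<(n-1)/2$. The operator $T_n$ is conical with constant $n$.
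\end{prop}

\begin{proof}
By \eqref{e:wronskian}, $w$ has no real zeros and $\overline w/w$ is not constant. This continuous function therefore takes infinitely many values, so its powers are linearly independent. Hence so are the $e_j=w^n(\overline w/w)^j$.

Lemma \ref{l:decay} gives $e_j^{(a)}=O(\jx^{a-n/2})$. In particular $\jx^se_j\in L^2(\bR)$ for $s<(n-1)/2$. Split $e_j$ by a smooth dyadic partition of unity. The piece supported where $|x|$ is comparable to $2^\nu$ has Sobolev norm of order $a$ at most $C_a2^{\nu(a-(n-1)/2)}$. This holds for integers $a\geq0$ and hence, by interpolation, for real $a\geq0$. The bounds are summable over $\nu\geq0$ when $a=s<(n-1)/2$, and so $e_j\in\Sigma^s$.

By the binomial theorem the kernel of $T_n$ is $G(x,x')^n$, where $G$ is the entire function
\[
G(z,z')=w(z)w^*(z')-w^*(z)w(z').
\]
Fix $y\in\bR$ and $z\in\bC$, and let $R=1+|z|+|y|$. The function $g=G(\cdot,z-y)$ solves \eqref{e:weber}, with $g(z-y)=0$ and, by \eqref{e:wronskian}, $g'(z-y)=2i$. The vector $v=(Rg,g')$ satisfies
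\[
v'(\zeta)=\begin{pmatrix}0&R\\-\zeta^2/R&0\end{pmatrix}v(\zeta).
\]
On the segment from $z-y$ to $z$ we have $|\zeta|\leq R$, so the matrix has norm at most $R$. Gronwall's inequality gives
\[
|G(z,z-y)|\leq2e^{|y|(1+|z|+|y|)}.
\]
Thus the diagonal $K_y(z)=G(z,z-y)^n$ is entire and of exponential type at most $n|y|$. It is square integrable on $\bR$ by Lemma \ref{l:decay}. By the Paley--Wiener theorem its Fourier transform $\chi_{T_n}(\cdot,y)$ vanishes for $|\xi|>n|y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dense}]
We saw in Section \ref{s:prelim} that a dense set determines all states. Suppose that $\Theta$ is not dense, and choose $Z$ for $T_n$ by Lemma \ref{l:move}. All the $e_j$ have the same norm, so with $C=2^{n-1}\|e_0\|^2$ the operators
\begin{equation}\label{e:states}
\rho_n=\frac1C\sum_{j\text{ odd}}\binom nj Ze_j\otimes Ze_j,\qquad
\sigma_n=\frac1C\sum_{j\text{ even}}\binom nj Ze_j\otimes Ze_j
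\end{equation}
are states. By Proposition \ref{p:example} they are distinct, of ranks $\lceil n/2\rceil$ and $\lfloor n/2\rfloor+1$. They agree on $\Theta$, since $\sigma_n-\rho_n=C^{-1}ZT_nZ^*$. For $n=2$ the ranks are one and two, and so $\Theta$ is not $(k,l)$-complete.
\end{proof}

\begin{rem}
By \eqref{e:lens}, the case $n=2$ of Proposition \ref{p:example} gives the identity
\[
2\,\big|U_t(|w|^2)\big|^2=\big|U_t(w^2)\big|^2+\big|U_t(\overline w^2)\big|^2,\qquad |t|\leq\tfrac12 .
\]
\end{rem}

\begin{rem}
The parabolic algebra $\A_p$ is the weakly closed algebra generated by the $M_\xi$ and $D_y$ with $\xi,y\geq0$. By \cite[Section 2]{kas-pow}, a Hilbert--Schmidt operator $S$ lies in $\A_p$ exactly when $\chi_S$, defined by the Plancherel theorem, is supported in the first quadrant. Take $\Theta=[0,\pi/2]$ and $T=ZT_nZ^*$. Then $\chi_T$ is supported in the first and third quadrants, so $T=S+S^*$ where the triangular truncation $S$ of $T$ lies in $\A_p$. Thus every integer $r\geq3$ is the rank of the real part of an operator in $\A_p$.
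\end{rem}

\section{Moment thresholds}\label{s:moments}

The states \eqref{e:states} become more regular as their ranks increase. We now show that this rate of exchange is the best possible.

\begin{thm}\label{t:threshold}
Let $\Theta$ be a set of angles which is not dense and whose closure contains an open arc. Let $1\leq k\leq l\leq\infty$, with $k$ finite, and let $s\geq0$. The following are equivalent.
\medskip

(i) If a state $\rho$ of rank at most $k$, with $\tr(\rho N^s)<\infty$, agrees on $\Theta$ with a state $\sigma$ of rank at most $l$, then $\rho=\sigma$.

(ii) Either $l=k$ and $s\geq k-1$, or $l>k$ and $s\geq k-\frac12$.
\end{thm}

No regularity is assumed of $\sigma$. The idea is that moments force the kernel of a conical operator to vanish to high order on the main diagonal, while the rank, and even the number of negative eigenvalues, limits the possible order of vanishing.

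For an integer $m\geq0$ let $\T_m$ be the space of operators $\sum f_i\otimes g_i$ with
\[
\sum_i\|\jx^{m/2}f_i\|\,\|\jx^{m/2}g_i\|<\infty.
\]
A state $\rho$ with $\int|x|^md_0\rho(x)\,dx<\infty$ lies in $\T_m$, by its spectral decomposition. Let $\G$ be the dense subspace of $L^2(\bR)$ consisting of the polynomial multiples of $e^{-x^2/2}$. For a conical operator $T$ we always use the continuous kernel given by Fourier inversion,
\begin{equation}\label{e:inversion}
K_y(x)=\frac1{2\pi}\int_{-c|y|}^{c|y|}\chi_T(\xi,y)e^{i\xi x}\,d\xi.
\end{equation}

\begin{lemma}\label{l:flat}
Let $T$ be conical.

(i) If $\phi\in\G$ then $T\phi$ extends to an entire function.

(ii) If $T\in\T_m$ then $\sup_x|K_y(x)|=o(|y|^{m+1})$ as $y\to0$.
\end{lemma}

\begin{proof}
Formula \eqref{e:inversion} extends $K_y$ to an entire function with $|K_y(z)|\leq C|y|e^{c|y||\operatorname{Im}z|}$. Since $\phi$ has Gaussian decay in horizontal strips, the integral
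\[
\int_\bR K_y(z)\phi(z-y)\,dy
\]
converges locally uniformly in $z\in\bC$. It equals $T\phi$ on $\bR$, which proves (i).

Translation is strongly continuous on $L^2(\jx^mdx)$. So if $T\in\T_m$ then $y\mapsto\sum f_i\overline{D_yg_i}$ is continuous into $L^1(\jx^mdx)$. By \eqref{e:chi} the derivatives $\partial_\xi^a\chi_T$, for $0\leq a\leq m$, exist and are jointly continuous. By continuity they vanish for $|\xi|\geq c|y|$, and in particular at the origin. Taylor's formula about $\xi=-c|y|$ now gives
\[
\sup_\xi|\chi_T(\xi,y)|\leq(2c|y|)^m\sup_{|\xi|\leq c|y|}|\partial_\xi^m\chi_T(\xi,y)|=o(|y|^m).
\]
Substituting in \eqref{e:inversion} gives (ii).
\end{proof}

In the next two proofs we use the fact that the Wronskian of linearly independent entire functions is not identically zero.

\begin{prop}\label{p:rank}
A self-adjoint conical operator in $\T_m$ of rank at most $m+2$ is zero.
\end{prop}

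\begin{proof}
Suppose that $T=\sum_{i=1}^r\lambda_if_i\otimes f_i$, where $1\leq r\leq m+2$, the $f_i$ are orthonormal and the $\lambda_i$ are nonzero. The range of $T$ is finite dimensional, so it equals $T\G$, and the $f_i$ are entire by Lemma \ref{l:flat}(i). By Lemma \ref{l:flat}(ii), for every real $x$,
\[
\sum_{i=1}^r\lambda_if_i(x+y)\overline{f_i(x)}=K_y(x+y)=o(|y|^{m+1}).
\]
Since $r-1\leq m+1$ it follows that
\[
\sum_{i=1}^rf_i^{(a)}(x)\,\lambda_i\overline{f_i(x)}=0,\qquad 0\leq a\leq r-1.
\]
Thus all the $f_i$ vanish at every real point where their Wronskian does not. The Wronskian has isolated zeros, so the $f_i$ are zero, a contradiction.
\end{proof}

The following proposition allows infinite rank. Its first step, splitting off a maximal negative subspace chosen within a given dense subspace, is a standard device for forms with finitely many negative squares.

\begin{prop}\label{p:negative}
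Let $k\geq1$. A self-adjoint conical operator in $\T_{2k-1}$ with at most $k$ negative eigenvalues, counted with multiplicity, is zero.
\end{prop}

\begin{proof}
Suppose that $T\neq0$ is such an operator. Since $d_0T=0$ we have $\tr T=0$, so the number $p$ of negative eigenvalues satisfies $1\leq p\leq k$. Approximating the corresponding eigenvectors from $\G$ and orthonormalising for the form of $-T$, we obtain $\phi_1,\dots,\phi_p\in\G$ with $\langle T\phi_i,\phi_j\rangle=-\delta_{ij}$. The functions $f_i=T\phi_i$ are linearly independent, and they are entire by Lemma \ref{l:flat}(i). Let
\[
S=T+\sum_{i=1}^pf_i\otimes f_i.
\]

We first check that $S\geq0$. Given $h\in L^2(\bR)$, put $\tilde h=h+\sum_i\langle h,f_i\rangle\phi_i$. Then $\langle T\tilde h,\phi_j\rangle=0$ for each $j$, and so
\[
\langle T\tilde h,\tilde h\rangle=\langle T\tilde h,h\rangle=\langle Sh,h\rangle.
\]
If this were negative then the form of $T$ would be negative definite on the $(p+1)$-dimensional span of $\tilde h,\phi_1,\dots,\phi_p$, which is impossible.

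Choose an open interval $I$ on which the Wronskian of $f_1,\dots,f_p$ has no zeros. Let $L$ be the monic differential operator of order $p$ on $I$, with analytic coefficients, whose solution space is spanned by the $f_i$. Let $L^*$ be its formal adjoint. Fix $x_0\in I$ and a real $\eta\in C_c^\infty(-1,1)$ with integral one. For small $\epsilon>0$ put
\[
\eta_\epsilon(x)=\epsilon^{-1}\eta\big((x-x_0)/\epsilon\big),\qquad h_\epsilon=L^*\eta_\epsilon.
\]
Then $h_\epsilon$ is supported within $\epsilon$ of $x_0$, it is orthogonal to each $f_i$, and $\|h_\epsilon\|_1=O(\epsilon^{-p})$. By Lemma \ref{l:flat}(ii), with $m=2k-1$,
\[
\langle Sh_\epsilon,h_\epsilon\rangle=\langle Th_\epsilon,h_\epsilon\rangle
\leq\|h_\epsilon\|_1^2\sup_{|y|\leq2\epsilon}\sup_x|K_y(x)|=o(\epsilon^{2k-2p}),
\]
and this tends to zero with $\epsilon$.

Let $\phi\in\G$. The function $S\phi$ is entire, and the Cauchy--Schwarz inequality for the positive operator $S$ gives
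\[
|(LS\phi)(x_0)|^2=\lim_{\epsilon\to0}|\langle S\phi,h_\epsilon\rangle|^2
\leq\langle S\phi,\phi\rangle\lim_{\epsilon\to0}\langle Sh_\epsilon,h_\epsilon\rangle=0.
\]
As $x_0$ is arbitrary, $S\phi$ is a linear combination of the $f_i$ on $I$, and hence on $\bR$. By the density of $\G$, the ranges of $S$ and $T$ lie in the span of the $f_i$. So $T$ has rank at most $p$ and has $p$ negative eigenvalues. This contradicts $\tr T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:threshold}]
Assume (ii) and let $\rho,\sigma$ be as in (i). They agree on the closure of $\Theta$. The $F_\alpha$ commute with $N$, so by \eqref{e:rotate} we may assume that $T=\sigma-\rho$ is conical. Let $m=2k-2$ if $l=k$, and let $m=2k-1$ otherwise. Since $m\leq 2s$, the density $d_0\rho$ has a finite absolute moment of order $m$. As $d_0\sigma=d_0\rho$, both states lie in $\T_m$, and so does $T$.

If $l=k$ then $T$ has rank at most $2k=m+2$, and $T=0$ by Proposition \ref{p:rank}. If $l>k$ we note that the form of $T$ is nonnegative on the kernel of $\rho$. So $T$ has at most $k$ negative eigenvalues, and $T=0$ by Proposition \ref{p:negative}.

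Suppose that (ii) fails, and consider the distinct states \eqref{e:states}, which agree on $\Theta$. If $l=k$ then $0\leq s<k-1$, so $k\geq2$. We take $n=2k-1$, and both states have rank $k$. If $l>k$ then $s<k-\frac12$. We take $n=2k$, and the ranks of $\rho_n$ and $\sigma_n$ are $k$ and $k+1$. In each case $s<(n-1)/2$, so $\tr(\rho_nN^s)<\infty$ by Proposition \ref{p:example}. Thus (i) fails.
\end{proof}

\begin{rem}
The proof of uniqueness uses only that one measured distribution, at an interior angle of the arc, has a finite absolute moment of order $2k-2$ or $2k-1$ respectively. This is a condition on the data alone.
\end{rem}

The same threshold decides whether a Slater determinant of $k$ free fermions on the line is determined by its particle density over an interval of time.

\begin{cor}
Let $J\neq\bR$ be a nonempty open interval, and let $k\geq1$ and $s\geq0$. The identity
\[
\sum_{j=1}^k|U_tf_j|^2=\sum_{j=1}^k|U_tg_j|^2,\qquad t\in J,
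\]
forces any two orthonormal systems $f_1,\dots,f_k$ and $g_1,\dots,g_k$ in $\Sigma^s$ to have the same span if and only if $s\geq k-1$.
\end{cor}

\begin{proof}
Let $\Theta=\arctan J$. By \eqref{e:lens} the identity says that the normalised projections onto the two spans agree on $\Theta$. So Theorem \ref{t:threshold} gives sufficiency.

Let $s<k-1$. The kernel of $T_{2k-1}$ is purely imaginary, so complex conjugation carries this operator to its negative. Thus a small positive multiple $T$ of $ZT_{2k-1}Z^*$, with $Z$ as in Lemma \ref{l:move}, has nonzero eigenvalues $\pm\sin2\beta_j$, $1\leq j\leq k$, for some real $\beta_j$. Its range, which lies in $\Sigma^s$, therefore has an orthonormal basis $a_1,b_1,\dots,a_k,b_k$ with
\[
T=\sum_{j=1}^k\sin2\beta_j\,(a_j\otimes b_j+b_j\otimes a_j).
\]
Put $f_j=a_j\cos\beta_j+b_j\sin\beta_j$ and $g_j=a_j\cos\beta_j-b_j\sin\beta_j$. Then $\sum f_j\otimes f_j-\sum g_j\otimes g_j=T$, which is nonzero and invisible on $\Theta$.
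\end{proof}

\section{Uncountable sets of angles}\label{s:thin}

With half a power of $N$ more, the arc can be replaced by any Cantor set, however thin.

\begin{thm}\label{t:thin}
Let $\Theta$ be a set of angles with uncountable closure, and let $\rho$ be a state of finite rank $k$ with $\tr(\rho N^k)<\infty$. Then no other state agrees with $\rho$ on $\Theta$.
\end{thm}

The proof has two parts. First, derivatives of the data with respect to the angle determine derivatives of the kernel on the main diagonal, an idea familiar from hydrodynamical state reconstruction \cite{joh}. This bounds the rank of a competing state on some interval. Second, the following lemma makes the bound global. Analytic continuation in time by positivity of the energy is well known (see \cite{heg}). The counting of singular inner factors resembles the proof of \cite[Theorem 3.1]{kas-pow}. We write $U_t=e^{it\Delta/2}$ in every dimension.

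\begin{lemma}\label{l:gaps}
Let $\Psi\in L^2(\bR^d)$. Suppose that for uncountably many real $t$ the function $U_t\Psi$ vanishes almost everywhere on some nonempty open set, which may depend on $t$. Then $\Psi=0$.
\end{lemma}

\begin{proof}
By considering balls with rational centre and radius, we find a ball $B(x_0,2a)$ on which $U_t\Psi$ vanishes for all $t$ in a bounded infinite set $E$. Let $\psi\in L^2(\bR^d)$ be supported in $B(x_0,a)$. The function
\[
h(z)=\langle U_{-z}\Psi,\psi\rangle
\]
is bounded and continuous for $\operatorname{Im}z\geq0$, and analytic for $\operatorname{Im}z>0$. For $\tau>0$ the operator $U_{-i\tau}$ is convolution with $(2\pi\tau)^{-d/2}e^{-|x|^2/2\tau}$. The integral of this Gaussian over $|x|\geq a$ is at most $2^{d/2}e^{-b/\tau}$, where $b=a^2/4$. By Young's inequality,
\[
|h(-t+i\tau)|=|\langle U_{-i\tau}U_t\Psi,\psi\rangle|\leq Ce^{-b/\tau},\qquad t\in E,\ \tau>0.
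\]

For $t\in E$ the function $\zeta\mapsto h(-t-1/\zeta)e^{-ib\zeta}$ is thus of exponential type in the upper half-plane and is bounded on the real axis and the positive imaginary axis. By the Phragm\'en--Lindel\"of principle it is bounded in both quadrants. Hence $h$ is divisible in $H^\infty$ by the singular inner function $e^{-ib/(z+t)}$.

If $h\neq0$ then the singular measure in its canonical factorisation has an atom at $-t$ for every $t\in E$, and the masses of these atoms are bounded below. This measure is finite on bounded sets, so we must have $h=0$. As $\psi$ is arbitrary, the real analytic function $U_{-i}\Psi$ vanishes on $B(x_0,a)$ and hence everywhere. Since $U_{-i}$ is injective, $\Psi=0$.
\end{proof}

\begin{lemma}\label{l:rankbound}
Under the hypotheses of Theorem \ref{t:thin}, a state $\sigma$ which agrees with $\rho$ on $\Theta$ has rank at most $k$.
\end{lemma}

\begin{proof}
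The states agree on the closure of $\Theta$, and so on a nonempty perfect set $\Theta_0$. Write $\rho=\sum_{i=1}^kf_i\otimes f_i$ and $\sigma=\sum_ig_i\otimes g_i$, where the $g_i$ are nonzero and orthogonal. We regard $f=(f_i)$ and $g=(g_i)$ as functions with values in $\bC^k$ and $\ell^2$. Let $T=\sigma-\rho$.

For $\theta\in\Theta_0$ we have $\sum\|Q_\theta^kg_i\|^2=\sum\|Q_\theta^kf_i\|^2<\infty$. Two distinct quadratures are carried to nonzero multiples of $Q$ and $P$ by some $F_\alpha$ followed by multiplication by some $e^{iax^2}$, and these unitaries are isomorphisms of $\Sigma^k$. Hence $\sum\|N^{k/2}g_i\|^2<\infty$.

With $W(\xi,y)=M_\xi D_y$, the maps $z\mapsto W(z)g$ and $z\mapsto W(z)^*g$ are therefore $C^k$ from $\bR^2$ to $L^2(\bR;\ell^2)$. Up to a smooth unimodular factor, $\chi_\sigma(z+z')$ equals $\langle W(z)^*g,W(z')g\rangle$. So $\chi_\sigma$ is $C^{2k}$, and the same holds for $\chi_\rho$ and $\chi_T$.

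Let $X$ be the union of the lines $\bR(\cos\theta,-\sin\theta)$ for $\theta\in\Theta_0$. If a $C^1$ function vanishes on $X$ then, as $\Theta_0$ is perfect, its radial and angular derivatives vanish on $X\setminus\{0\}$. Its gradient therefore vanishes on $X$. By induction all derivatives of $\chi_T$ of order at most $2k$ vanish on $X$.

\medskip
\noindent\underline{Claim:} For each $\theta\in\Theta_0$ there is an interval on which the functions $F_\theta g_i$ span a space of dimension at most $k$.
\medskip

By \eqref{e:rotate} we may assume that $\theta=0$. The integrable function
\[
x\mapsto\langle g(x+u),g(x+v)\rangle-\langle f(x+u),f(x+v)\rangle
\]
has Fourier transform $e^{iu\xi}\chi_T(\xi,u-v)$. For $0\leq a,b\leq k$ we may apply $\partial_u^a\partial_v^b$ in $L^1(\bR)$. At $u=v=0$ this gives
\[
\langle g^{(a)}(x),g^{(b)}(x)\rangle=\langle f^{(a)}(x),f^{(b)}(x)\rangle\quad\text{for almost every }x.
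\]
The right-hand side is a Gram matrix of $k+1$ vectors in $\bC^k$. So $g(x),\dots,g^{(k)}(x)$ are linearly dependent almost everywhere.

The functions $g,\dots,g^{(k-1)}$ are continuous and $g\neq0$. Let $j\leq k$ be the largest integer such that $g,\dots,g^{(j-1)}$ are linearly independent at some point. They remain independent on a compact interval $I$ about that point. Almost everywhere on $I$ the vector $g^{(j)}$ lies in their span, by maximality if $j<k$ and by the last paragraph if $j=k$. Thus
\[
g^{(j)}=c_0g+\dots+c_{j-1}g^{(j-1)}\quad\text{on }I,
\]
with scalar coefficients which lie in $L^2(I)$ by Cramer's rule. Every $g_i$ solves this equation, whose solution space has dimension $j$. This proves the claim.

If $\sigma$ had rank greater than $k$ then $\Psi=\det\big(g_i(x_j)\big)_{1\leq i,j\leq k+1}$ would be a nonzero element of $L^2(\bR^{k+1})$, with $U_t\Psi=\det\big(U_tg_i(x_j)\big)$. By the claim and \eqref{e:lens}, $U_{\tan\theta}\Psi$ vanishes on an open cube for every $\theta\in\Theta_0$ with $|\theta|<\pi/2$. This contradicts Lemma \ref{l:gaps}.
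\end{proof}

\begin{proof}[Proof of Theorem \ref{t:thin}]
Let $\sigma$ agree with $\rho$ on $\Theta$. Then so does $(\rho+\sigma)/2$, which has rank at most $k$ by Lemma \ref{l:rankbound}. Hence the range of $\sigma$ lies in that of $\rho$.

Suppose that $\sigma\neq\rho$. Since $\sigma-\rho$ has trace zero, there is a largest $t$ for which $\rho'=\rho+t(\sigma-\rho)$ is positive. The state $\rho'$ has rank $k'<k$, its range lies in $\Sigma^k\subseteq\Sigma^{k'}$, and it agrees with $\rho$ on $\Theta$. Applying Lemma \ref{l:rankbound} to $\rho'$ shows that $\rho$ has rank at most $k'$, a contradiction.
\end{proof}

\subsection{Further directions}
We end with three questions which the arguments above do not answer.
\medskip

Question 1. \emph{What is the least power of $N$ that can be used in Theorem \ref{t:thin}?} By Theorem \ref{t:threshold} the critical exponent lies between $k-\frac12$ and $k$.
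\medskip

Question 2. \emph{Which pure states are not determined, among all states, by a given arc?} By Proposition \ref{p:negative} their distributions at interior angles have infinite first absolute moment. An answer calls for a description of the conical operators with one negative eigenvalue.
\medskip

Question 3. \emph{What are the thresholds for states on $L^2(\bR^d)$?} Tensor products of the operators $T_n$ are invisible for an open set of joint quadrature measurements, but we do not know whether their ranks are the least possible.

\end{document}
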